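\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\CG{{\mathcal G}}
\def\CH{{\mathcal H}}
\def\CQ{{\mathcal Q}}
\def\CV{{\mathcal V}}
\def\pp{{\mathfrak p}}
\def\sF{{\mathsf F}}
\def\sV{{\mathsf V}}
\def\bA{{\mathbf A}}
\def\tX{{\tilde X}}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\pnew}{p\text{\rm -new}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
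\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Helm's Jacquet-Langlands correspondence for
$U(2)$ Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X$ be a proper unitary Shimura variety of signature $(1,1)$ at every
real place of a totally real field of even degree $d$, with $\Gamma_0(p)$
level structure at an inert prime.  A theorem of Helm identifies the two
extreme pieces of the weight filtration on the middle cohomology of $X$
with spaces of $p$-new algebraic modular forms on a definite unitary group.

We give a short proof of this theorem, in which the only strata of the
special fiber that have to be described are those of dimension zero and one.
Both are read off from a shift of indices in a chain of Dieudonn\'e
lattices.  The proof needs neither the structure of the irreducible
components nor a semistable model.

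\section{Introduction}

When two algebraic groups over $\QQ$ agree at almost all places, the
transfer of automorphic forms between them is sometimes visible in the
reduction of a Shimura variety.  The first examples are due to
Serre~\cite{Se} and Ribet~\cite{Ri}, and come from the supersingular points
of modular curves and from the bad reduction of Shimura curves.

Helm~\cite{He} found examples in every even dimension $d$.  He starts from
a proper Shimura variety $X$, of level $\Gamma_0(p)$, for a unitary group
$G$ of signature $(1,1)^d$.  His main theorem (\cite{He}, Theorem 7.3)
states that the pieces of weights $0$ and $2d$ in $H^d(X)$ are the $p$-new
quotient and the $p$-new subspace of a space of algebraic modular forms on
a definite group $G'$.  To prove it he stratifies the variety of level prime
to $p$, relates many of the strata to $(\PP^1)^r$-bundles over other Shimura
varieties, and deduces a similar description, up to inseparable morphisms,
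of each component of the special fiber of $X$.  A further construction
identifies the deepest stratum with a double coset space for $G'$.  Finally
he resolves the singularities of $X$ torically, and applies the weight
spectral sequence of~\cite{RZ2}.

The geometric half of this argument has since been improved.  Tian and
Xiao~\cite{TX} describe all the strata at level prime to $p$, and Liu and
Tian~\cite{LT} treat the superspecial locus in this framework.  Closest to
the present paper is the work of Diamond, Kassaei and Sasaki~\cite{DKS},
who describe the components at level $\Gamma_0(p)$ directly, by
``splicing'' the Dieudonn\'e modules of the source and target of an isogeny.
Far more general correspondences have been studied, with much heavier
tools, by Xiao and Zhu~\cite{XZ} and by van Hoften and Sempliner~\cite{vHS}.
The shortest route to Helm's theorem that we can extract from this
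literature is to obtain the components by the method of~\cite{DKS}, and then
to follow~\cite{He} for the deepest stratum, the resolution and the spectral
sequence.

Here we prove the same theorem (Theorem~\ref{thm:main}) without describing
the components and without resolving anything.  A point of the special fiber
carries an array of lattices $L_i^n$, with $i \in \ZZ/d$ and $n \in \ZZ$,
and the strata are defined by equations $\sF L_i^n = L_{i+1}^{n+1}$.  Color
the array like a chessboard, so that each equation involves a single color.
If all the equations of one color hold, then the lattices of that color
define a point of the Shimura variety of $G'$.  On the deepest stratum both
colors are intact, and together they are a point of level $\Gamma_0(p)$.  On
a stratum of dimension one a single equation is dropped.  One color is then
still intact, and the other moves in a $\PP^1$.  Thus the maps from the
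deepest stratum to the sets of components of the curves are the two
degeneracy maps.  An estimate of weights shows that nothing else is needed.

Most of the individual ideas have a history.  The strata and their equations
appear in~\cite{He}, section 5.  Keeping the lattices of one color is the
splicing of~\cite{DKS}; we use it only on points, and for both colors at
once.  Our rational curves are constructed as in Moret-Bailly~\cite{MB}, and
are analogous to the superspecial strata of G\"ortz and Yu~\cite{GY}.  The
local model is that of de Jong~\cite{dJ} and Rapoport-Zink~\cite{RZ1}.  The
combinatorial nature of weight zero is a familiar principle (see
Berkovich~\cite{Be}), and Caraiani~\cite{Ca} has used the K\"unneth formula
to work directly with products of semistable schemes.  What we add is the
observation that, once these ideas are confined to points and curves, the
comparison of moduli spaces reduces to a change of indices.  No result
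of~\cite{He} or~\cite{DKS} is used.

Section~\ref{sec:basic} sets up the moduli problems and recalls the standard
facts about them that we need.  Section~\ref{sec:stratify} gives the local
structure of the special fiber, section~\ref{sec:small} describes the points
and curves, and section~\ref{sec:cohomology} proves the theorem.  An appendix
checks that $G'$ exists.

Throughout, $k = \overline{\FF}_p$, $W = W(k)$, and $\sigma$ is the Frobenius
of $W$.  Dieudonn\'e modules are contravariant, with operators $\sF$ and
$\sV$.  \'Etale cohomology has coefficients in $\QQ_l$, for a prime
$l \neq p$.

\section{Basic definitions} \label{sec:basic}

Let $F^+$ be a totally real field of even degree $d$, let $E$ be an imaginary
quadratic field, and put $F = EF^+$.  Let $p$ be inert in $F^+$ and split in
$E$.  Write $p\OO_F = \pp\overline{\pp}$, and let $\OO$ be the completion of
$\OO_F$ at $\pp$.  Choose a finite field $k_0$ with
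$\FF_{p^d} \subset k_0 \subset k$, and put $K = W(k_0)[1/p]$.  We number the
embeddings $\tau_i: \OO \rightarrow W(k_0)$ by $i \in \ZZ/d$, so that
$\tau_{i+1} = \sigma\tau_i$.  A subscript $i$ on a module denotes the summand
on which $\OO$ acts through $\tau_i$.  An embedding $W \rightarrow \CC$,
fixed once and for all, makes the $\tau_i$ into complex embeddings of $F$,
one over each real place of $F^+$.

Let $D$ be a quaternion division algebra over $F$, split at $p$, with a
positive involution of the second kind and a maximal order $\OO_D$ stable
under it.  Choose an idempotent $e$ of rank one in
$\OO_D \otimes_{\OO_F} \OO \cong M_2(\OO)$.  Let $\CV$ be a left $D$-module of
rank one with a nondegenerate alternating $\QQ$-valued pairing, for which
adjunction is the involution of $D$.  We suppose given a self-dual
$\OO_D$-lattice in $\CV \otimes \QQ_p$, and write $(r_i, 2-r_i)$ for the
signature of $\CV$ at $\tau_i$.

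The group $G$ of $D$-linear similitudes of $\CV$ satisfies
$G(\QQ_p) \cong \GL_2(F_{\pp}) \times \QQ_p^{\times}$, and the stabilizer of
the lattice is $U_p = \GL_2(\OO) \times \ZZ_p^{\times}$.  Let $U = U^pU_p$,
where $U^p \subset G(\AA^{f,p})$ is a compact open subgroup, small enough that
the objects classified below have no nontrivial automorphisms.  Let
$U_0(p) \subset U$ be obtained by replacing $\GL_2(\OO)$ with its Iwahori
subgroup.

A {\em triple} $(A,\lambda,\rho)$ over a $W(k_0)$-scheme consists of:
\begin{enumerate}
\item an abelian scheme $A$ of dimension $4d$, up to prime-to-$p$ isogeny,
with an action of $\OO_D$;
\item a prime-to-$p$ polarization $\lambda$, up to positive scalars in
$\ZZ_{(p)}^{\times}$, inducing the given involution on $\OO_D$;
\item a monodromy-invariant $U^p$-orbit $\rho$ of $D$-linear similitudes
between the rational prime-to-$p$ Tate module of $A$ and
$\CV \otimes \AA^{f,p}$.
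\end{enumerate}
Its {\em signature} is the family of ranks of the bundles $(e \Lie A)_i$.
Triples of signature $(r_i)$ are classified by a scheme $X_U(\CV)$.  Its
generic fiber is smooth of dimension $\sum r_i(2-r_i)$, and it is projective
over $W(k_0)$ because $D$ is a division algebra (\cite{Ko}, section 5).

The $p$-divisible group $\CG = eA[\pp^{\infty}]$ has height $2d$ and an action
of $\OO$, and $\lambda$ identifies $A[p^{\infty}]$ with
$\CG^{\oplus 2} \times (\CG^{\vee})^{\oplus 2}$.  Suppose that
$f: \CG \rightarrow \CG'$ is an $\OO$-linear quasi-isogeny.  There is a unique
$p$-power quasi-isogeny $A \rightarrow A'$ that induces $f$ on the copies of
$\CG$ and $(f^{\vee})^{-1}$ on the copies of $\CG^{\vee}$.  Transporting the
action, $\lambda$ and $\rho$ along it makes $A'$ into a triple, whose
signature may be different.  We call this the {\em modification} of $A$
by $f$.

Let $X_{U,p}(\CV)$ classify a triple $A^0$ of signature $(r_i)$, together with
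an $\OO$-linear isogeny $\CG^0 = eA^0[\pp^{\infty}] \rightarrow \CG^1$ of
degree $p^d$ whose kernel is killed by $p$, such that the modification $A^1$
again has signature $(r_i)$.  The triples $A^0$ and $A^1$ give the
{\em degeneracy maps}
$$\delta_0, \delta_1: X_{U,p}(\CV) \rightarrow X_U(\CV).$$
The map $\delta_0$ is projective, since the kernels form a closed subscheme of
a Grassmannian, and it is \'etale in characteristic zero.  If we put
$B = A^1/A^1[\overline{\pp}]$, then there are isogenies
$A^0 \rightarrow B \rightarrow A^0$ whose composite is $p$.

\begin{remark}
In~\cite{He} the level structure is the isogeny $A^0 \rightarrow B$, and a
condition on de Rham cohomology takes the place of the condition on the
signature of $A^1$.  Both conditions are vacuous in characteristic zero, so
the generic fibers agree.  The second degeneracy map of~\cite{He} is given by
$B$.  It differs from $\delta_1$ by an automorphism of $X_U(\CV)$, and so
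defines the same space of old forms.
\end{remark}

For $n \in \ZZ/2 = \{0,1\}$, let $\CH_i^n = (eH^1_{\rm dR}(A^n))_i$.  This
bundle has rank two, and its Hodge subbundle $\omega_i^n$ has rank $r_i$.  As
$A^1 \rightarrow B$ is an isomorphism on $eH^1_{\rm dR}$, the two isogenies
above induce maps
$$\alpha: \CH_i^{n+1} \rightarrow \CH_i^n, \qquad \alpha^2 = p, \qquad
\alpha(\omega_i^{n+1}) \subset \omega_i^n.$$
To deform a triple over $k$ is to deform $\CG$ with its action of $\OO$
(\cite{Me}, V.2.3).  Crystalline deformation theory (\cite{Me}, V.1.6)
therefore takes the following form.

\begin{theorem}[Serre-Tate, Grothendieck-Messing] \label{thm:deform}
Let $R \rightarrow R_0$ be a surjection of Artin local $W$-algebras with
residue field $k$, whose kernel has square zero, and let $x$ be an
$R_0$-point of $X_{U,p}(\CV)$.  The modules $\CH_i^n$ and the maps $\alpha$
at $x$ lift canonically to $R$, and these lifts are the corresponding objects
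for every lift of $x$.  The Hodge filtration gives a bijection between lifts
of $x$ to $R$ and $\alpha$-stable families of direct summands lifting the
$\omega_i^n$.  The same holds for $X_U(\CV)$, with only the $\CH_i^0$ and no
maps $\alpha$.
\end{theorem}

We next describe the points over $k$.  Write $\bA$ for a triple over $k$ of
arbitrary signature, viewed in the category whose morphisms are all
$D$-linear quasi-isogenies respecting $\lambda$ and $\rho$.  The rational
Dieudonn\'e module $N = \bigoplus N_i$ of $\CG$ is functorial in $\bA$.  Each
$N_i$ has dimension two, and $\sF$ maps $N_i$ bijectively to $N_{i+1}$.  By a
{\em lattice} in $N$ we mean a $W$-lattice of the form $L = \bigoplus L_i$.  A
{\em chain} is a decreasing sequence of lattices $(L^n)_{n \in \ZZ}$ such that
$L^{n+2} = pL^n$ and every $L_i^n/L_i^{n+1}$ has length one.

\begin{lemma} \label{lemma:points}
The $k$-points of $X_U(\CV)$ are the isomorphism classes of pairs $(\bA,L)$,
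where $L$ is a lattice such that, for all $i$,
\begin{equation} \label{eq:signature}
pL_{i+1} \subset \sF L_i \subset L_{i+1}, \qquad
\length(L_{i+1}/\sF L_i) = r_i.
\end{equation}
The $k$-points of $X_{U,p}(\CV)$ are the isomorphism classes of pairs
$(\bA,L^{\bullet})$, where $L^{\bullet}$ is a chain of such lattices.  The map
$\delta_m$ retains only $L^m$.  Moreover $\CH_i^n = L_i^n/pL_i^n$ and
$\omega_i^n = \sV L_{i+1}^n/pL_i^n$, and $\alpha$ is induced by inclusion.
\end{lemma}
\begin{proof}
By Dieudonn\'e theory, the modifications of a triple correspond to the lattices
$L$ with $pL \subset \sF L \subset L$.  A morphism of our category is prime to
$p$ exactly when it matches the lattices, since its $\overline{\pp}$-part is
determined by duality.  The de Rham cohomology attached to $L$ is $L/pL$, with
Hodge subspace $\sV L/pL$ (\cite{Od}, section 5), and $\sV L_{i+1}/pL_i$ has
the same length as $L_{i+1}/\sF L_i$.  This gives~\eqref{eq:signature}.

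A level structure is then a second such lattice $L^1$, lying between $pL^0$
and $L^0$ and of colength $d$ in $L^0$.  Computing the length of
$L^0_{i+1}/\sF L^1_i$ in two ways shows that the length of $L_i^0/L_i^1$ is
independent of $i$.  It is therefore one.
\end{proof}

From now on $\CV$ has $r_i = 1$ for all $i$.  Let $\epsilon_i \in \{0,1\}$ be
the parity of $i$, which makes sense because $d$ is even.  Fix a second module
$\CV'$, with invariants $r_i' = 2\epsilon_i$, and an isometry
$\CV' \otimes \AA^f \cong \CV \otimes \AA^f$ (see the appendix).  The
similitude group $G'$ of $\CV'$ is compact modulo its center at infinity, and
we identify $G'(\AA^f)$ with $G(\AA^f)$.  Note that a triple for $\CV'$ is the
same thing as a triple for $\CV$.  We set
$$X = X_{U,p}(\CV), \qquad X' = X_U(\CV'), \qquad X'_p = X_{U,p}(\CV').$$

\begin{lemma} \label{lemma:cosets}
There are natural bijections
$$X'(k) = G'(\QQ) \backslash G'(\AA^f)/U, \qquad
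X'_p(k) = G'(\QQ) \backslash G'(\AA^f)/U_0(p),$$
under which $\delta_0$ and $\delta_1$ are the usual degeneracy maps.
\end{lemma}
\begin{proof}
Here every $\omega_i^n$ has rank $0$ or $2$, and so lifts uniquely.  By
Theorem~\ref{thm:deform} and properness, both schemes are finite \'etale over
$W(k_0)$.  Their points over $k$, $W$ and $\CC$ therefore agree.

The symmetric space of $G'$ is a point, so $X'(\CC)$ is a union of copies of
the first double coset space, indexed by $\ker^1(\QQ,G')$ (\cite{Ko}, section
8).  This index set is trivial for unitary similitude groups in an even number
of variables (\cite{Ko}, section 7).  Over $\CC$, the level structure adds to
the Tate module of $\CG^0$ a neighboring lattice, with joint stabilizer the
Iwahori subgroup, and each $\delta_m$ keeps one of the two lattices.
\end{proof}

\section{A stratification of the special fiber} \label{sec:stratify}

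Let $Y$ be the special fiber of $X$.  For $(i,n) \in \ZZ/d \times \ZZ/2$, let
$Y_{i,n} \subset Y$ be the zero scheme of the map of line bundles
$\alpha: \omega_i^{n+1} \rightarrow \omega_i^n$.  Since $\alpha^2 = p$, we have
$Y = Y_{i,0} \cup Y_{i,1}$ for each $i$.  For $J \subset \ZZ/d \times \ZZ/2$,
let $Y_J$ be the intersection of the $Y_{i,n}$ with $(i,n) \in J$.  If $J$
projects onto $\ZZ/d$, we call $Y_J$ a {\em stratum}.

Let $M \subset \PP^1 \times \PP^1$ be the curve $x_0x_1 = py_0y_1$ over
$W(k_0)$, where $(x_n:y_n)$ are coordinates on the two factors.  It is
semistable, and its special fiber is the union of the lines $x_0 = 0$ and
$x_1 = 0$.

\begin{proposition} \label{prop:local}
There are morphisms $\pi: \tX \rightarrow X$ and $\gamma: \tX \rightarrow M^d$,
smooth along the special fiber, such that $\pi^{-1}(Y_{i,n})$ is the preimage
of the line $x_{n+1} = 0$ in the special fiber of the $i$th factor.  Over
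$Y_k$, the map $\pi$ has local sections and connected geometric fibers.
\end{proposition}
\begin{proof}
Let $\tX$ classify points of $X$ together with sections $u_i^n$ of $\CH_i^n$
such that $(u_i^n, \alpha u_i^{n+1})$ is a basis of $\CH_i^n$ for all $i$ and
$n$.  This is an open subscheme of a vector bundle over $X$.  At a $k$-point,
Lemma~\ref{lemma:points} shows that the kernel and the image of $\alpha$ are
the same line in $\CH_i^n$, and the condition says that each $u_i^n$ avoids
this line.  The claims about $\pi$ follow.

Fix $i$, drop it from the notation, and let $x_nu^n + y_n\alpha u^{n+1}$ be a
local generator of $\omega^n$.  Then
$$\alpha(x_{n+1}u^{n+1} + y_{n+1}\alpha u^n) =
py_{n+1}u^n + x_{n+1}\alpha u^{n+1}.$$
For either value of $n$, this lies in $\omega^n$ if and only if
$x_0x_1 = py_0y_1$.  In characteristic $p$ it vanishes if and only if
$x_{n+1} = 0$.  The coordinates of the Hodge lines thus define a map $\gamma$
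with the stated effect on the $Y_{i,n}$.

For smoothness, take $R \rightarrow R_0$ as in Theorem~\ref{thm:deform}, a
point of $\tX(R_0)$, and a lift of its image to $M^d(R)$.  Lift the $u_i^n$ in
any way to the canonical lifts of the $\CH_i^n$.  They still give bases, and
in these bases the point of $M^d(R)$ is an $\alpha$-stable lift of the Hodge
lines.  Theorem~\ref{thm:deform} provides the required point of $\tX(R)$.
\end{proof}

\begin{corollary} \label{cor:nearby}
Each stratum $Y_J$ is smooth and projective, of codimension $\#J - d$ in $Y$.
The sheaves of nearby cycles of $X$ are given, Galois-equivariantly, by
$R^0\Psi\QQ_l = \QQ_l$ and
$$R^b\Psi\QQ_l \cong \bigoplus_{I \subset \ZZ/d,\ \#I = b}
\QQ_l(-b)_{Y_{I \times \ZZ/2}}.$$
\end{corollary}
\begin{proof}
The subscheme of $M^d$ corresponding to a stratum is a product of lines and
points, which gives the first claim.

On the semistable curve $M$, the sheaf $R^0\Psi$ is constant, $R^1\Psi$ is
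$\QQ_l(-1)$ at the node, and the others vanish (\cite{Il}, section 3).  The
complex of nearby cycles of a product over $W(k_0)$ is the external tensor
product of those of the factors (Gabber; see~\cite{Il}, Theorem 4.7).  Since
nearby cycles commute with smooth pullback, we obtain the desired isomorphism
after pulling back by $\pi$.

A map between sheaves pulled back from $Y_k$ is constant along the connected
geometric fibers of $\pi$.  Its restrictions along local sections therefore
glue to a map on $Y_k$, of which it is the pullback.  Bijectivity and
equivariance can be checked after pullback.
\end{proof}

\begin{lemma} \label{lemma:equations}
A $k$-point $(\bA,L^{\bullet})$ of $Y$ lies on $Y_{i,n}$ if and only if
\begin{equation} \label{eq:stratum}
\sF L_i^n = L_{i+1}^{n+1}.
\end{equation}
Conversely, a chain that satisfies~\eqref{eq:stratum} for each $i$ and some
$n$ (depending on $i$) defines a point of $Y$.
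\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:points}, $\alpha$ kills $\omega_i^{n+1}$ if and only if
$\sV L_{i+1}^{n+1} \subset pL_i^n$, that is,
$L_{i+1}^{n+1} \subset \sF L_i^n$.  These last two lattices both have colength
one in $L_{i+1}^n$.

If a chain satisfies~\eqref{eq:stratum}, then $\sF L_i^n$ lies strictly between
$L_{i+1}^n$ and $pL_{i+1}^n$.  Also $\sF L_i^{n+1}$ lies strictly between
$\sF L_i^n = L_{i+1}^{n+1}$ and $pL_{i+1}^{n+1}$.  So~\eqref{eq:signature}
holds at $i$, with $r_i = 1$, for both $L^n$ and $L^{n+1}$.
\end{proof}

\section{Description of the small strata} \label{sec:small}

Let $Z$ be the stratum defined by all $2d$ equations.  The $2d$ strata defined
by all but one of them will be called the {\em curves}.  To describe these we
reindex a chain $L^{\bullet}$ by setting
$$\Lambda_i^m = L_i^{m+\epsilon_i}.$$
The map $L^{\bullet} \mapsto \Lambda^{\bullet}$ is a permutation of the set of
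all chains in $N$.  As $\epsilon_i + \epsilon_{i+1} = 1$,
equation~\eqref{eq:stratum} for $n = m + \epsilon_i$ becomes
\begin{equation} \tag{$E_{i,m}$}
\sF\Lambda_i^m = p^{\epsilon_i}\Lambda_{i+1}^m.
\end{equation}
This depends only on $m$ modulo $2$.  The point is that $(E_{i,m})$ is also
condition~\eqref{eq:signature} at $i$ for the lattice $\Lambda^m$ and the
signature $r_i' = 2\epsilon_i$.

\begin{proposition} \label{prop:Z}
The rule $(\bA,L^{\bullet}) \mapsto (\bA,\Lambda^{\bullet})$ is a bijection
from $Z(k)$ to $X'_p(k)$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lemma:equations} and~\ref{lemma:points}, each side is defined
by imposing all the $(E_{i,m})$.
\end{proof}

\begin{proposition} \label{prop:C}
Let $j \in \ZZ/d$ and $m \in \{0,1\}$, and let $C$ be the curve obtained by
omitting $(E_{j-1,m+1})$.  The rule
$\beta(\bA,L^{\bullet}) = (\bA,\Lambda^m)$ induces a bijection from
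$\pi_0(C_k)$ to $X'(k)$.  The restriction of $\beta$ to $Z(k) = X'_p(k)$ is
$\delta_m$.
\end{proposition}
\begin{proof}
The equations $(E_{i,m})$ hold on $C$ for all $i$, so $\beta$ takes values in
$X'(k)$.  The last claim is clear.

Fix a point $(\bA,\Lambda^m)$ of $X'(k)$.  To extend $\Lambda^m$ to a chain is
to choose a line $\ell_i = \Lambda_i^{m+1}/p\Lambda_i^m$ in each plane
$\Lambda_i^m/p\Lambda_i^m$.  The operator $\Phi = p^{-\epsilon_i}\sF$ is a
$\sigma$-linear bijection from the $i$th plane to the next, and $(E_{i,m+1})$
says that $\ell_{i+1} = \Phi\ell_i$.  This is required for all $i \neq j-1$,
so $\ell_j$ is arbitrary and determines the other lines.  If $v,w$ is a basis
of the $j$th plane, the solutions are thus
$$\ell_{j+s} = k \cdot (a^{p^{s+1}}\Phi^s v + b^{p^{s+1}}\Phi^s w),
\qquad 0 \leq s < d,$$
for $(a:b) \in \PP^1(k)$.  By Lemma~\ref{lemma:equations} we obtain a map
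$f: \PP^1(k) \rightarrow Y(k)$ whose image is the fiber of $\beta$ over our
point.

It suffices to show that $f$ comes from a morphism $\PP^1_k \rightarrow Y_k$.
For then the fibers of $\beta$ are nonempty, closed and connected, and there
are finitely many of them.

Put $\Gamma^n = \sF^{n-m-1}\Lambda^m$; these lattices do not depend on $(a:b)$.
The component $\Gamma_i^n$ is whichever of $L_i^{n-1}$ and $L_i^n$ has upper
index congruent to $m+i$ modulo $2$.  Indeed, for $n = m+1$ this is the
definition of $\Lambda^m$, and the equations $(E_{i,m})$ say that $\sF$ raises
both indices of such a lattice by one.  In particular
$\Gamma^{n+2} = p\Gamma^n$, and
$$\Gamma^n \supset L^n \supset \Gamma^{n+1} = \sF\Gamma^n = \sV\Gamma^n.$$
Let $\CQ^n$ be the $p$-divisible group over $k$ with Dieudonn\'e module
$\Gamma^n$.  The kernel of $\CQ^n \rightarrow \CQ^{n+1}$ is the Frobenius
kernel of $\CQ^n$, and is killed by $\sV$, so it is a product of copies of
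$\alpha_p$.  We may therefore identify it with the Frobenius kernel of the
vector group $\Lie \CQ^n = (\sV\Gamma^n/p\Gamma^n)^*$.

Up to scaling by powers of $p$, the space $\Gamma^n/\Gamma^{n+1}$ is the sum of
the planes above with $i \not\equiv n-m$ modulo $2$, and $L^n/\Gamma^{n+1}$ is
the sum of the lines $\ell_i$ in them.  Since $\sV$ is $\sigma^{-1}$-linear,
$\sV L^n/p\Gamma^n$ is a sum of lines in $\sV\Gamma^n/p\Gamma^n$ with
coordinates $(a^{p^s}:b^{p^s})$ in fixed bases.  As $(a:b)$ varies, the
annihilators of these spaces form an $\OO$-stable subbundle of the trivial
bundle $\Lie\CQ^n \times \PP^1$.  Its Frobenius kernel is a finite flat
subgroup $T^n$ of $\CQ^n \times \PP^1$.  Let $\CG^n$ be the quotient, so that
we have isogenies
$$\CQ^0 \times \PP^1 \rightarrow \CG^0 \rightarrow \CQ^1 \times \PP^1
\rightarrow \CG^1 \rightarrow \CQ^2 \times \PP^1.$$

The fiber of $\CG^n$ at $(a:b)$ has a Dieudonn\'e module $L$ between
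$\Gamma^{n+1}$ and $\Gamma^n$.  The image $\sV L/p\Gamma^n$ of its cotangent
space in that of $\CQ^n$ is the annihilator of $\Lie T^n$, which is
$\sV L^n/p\Gamma^n$.  Hence $L = L^n$.  Now modify the constant family $\bA$ by
the quasi-isogeny to $\CG^0$, and equip it with $\CG^0 \rightarrow \CG^1$.  The
conditions defining $X$ hold at every $k$-point, and hence on the reduced
scheme $\PP^1_k$.  The resulting morphism induces $f$.
\end{proof}

\section{Cohomology} \label{sec:cohomology}

Choose a lift to $\gal(\overline{K}/K)$ of the geometric Frobenius of $k_0$.
An eigenvalue has {\em weight} $w$ if it is an algebraic number whose complex
conjugates all have absolute value $(\#k_0)^{w/2}$.  For a representation $H$,
let $H_w$ be the largest Frobenius-stable subspace on which all eigenvalues
have weight $w$.  This is an exact functor of $H$.

The {\em weight filtration} on $H = H^d(X_{\overline{K}})$ has steps
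$\bigoplus_{w' \leq w} H_{w'}$, and we write $\gr_w H$ for its graded pieces.
It is the filtration used in~\cite{He}, because the term $E_1^{a,b}$ of the
weight spectral sequence of a semistable model is pure of weight $b$.  Thus
$\gr_0 H$ and $\gr_{2d} H$ are the pieces called $E_2^{d,0}$ and $E_2^{-d,2d}$
there.

\begin{proposition} \label{prop:weightzero}
All eigenvalues of Frobenius on $H^d(X_{\overline{K}})$ have weights in
$\{0, \dots, 2d\}$, and there is a natural exact sequence
$$\bigoplus_C H^0(C_k) \rightarrow H^0(Z_k) \rightarrow
\gr_0 H^d(X_{\overline{K}}) \rightarrow 0,$$
where $C$ runs over the curves and the first map is the sum of the
restrictions.
\end{proposition}
\begin{proof}
For each $i$, the constant sheaf on $Y = Y_{i,0} \cup Y_{i,1}$ is resolved by
the two-term complex
$$(\QQ_l)_{Y_{i,0}} \oplus (\QQ_l)_{Y_{i,1}} \rightarrow
(\QQ_l)_{Y_{i,0} \cap Y_{i,1}}.$$
The tensor product of these complexes, over $i = 0, \dots, d-1$, is again a
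resolution of the constant sheaf.  Its term of degree $a$ is the sum of the
constant sheaves on the strata $Y_J$ with $\#J = d+a$.  Restricting it to
$S = Y_{I \times \ZZ/2}$, for any $I \subset \ZZ/d$, gives a spectral sequence
$$E_1^{a,b} = \bigoplus_{\#J = d+a} H^b((Y_J \cap S)_k) \Rightarrow
H^{a+b}(S_k).$$
Each $Y_J \cap S$ is a stratum, and so is smooth and projective.  By Deligne's
theorem (\cite{De}, Theorem 1.6), $E_1^{a,b}$ is pure of weight $b$.  Hence the
weights on $H^*(S_k)$ are nonnegative integers, and the part of weight zero is
the cohomology of the row $b = 0$.  Taking $I$ empty, we find that $H^d(Y_k)_0$
is the cokernel of $\bigoplus_C H^0(C_k) \rightarrow H^0(Z_k)$.  (Each $C$
contributes with a single sign, which does not affect the cokernel.)

Since $X$ is proper, Corollary~\ref{cor:nearby} gives a second spectral sequence
$$E_2^{a,b} = \bigoplus_{\#I = b} H^a((Y_{I \times \ZZ/2})_k)(-b) \Rightarrow
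H^{a+b}(X_{\overline{K}}).$$
By the previous paragraph, the weights in row $b$ are at least $2b$.  So
$H^d(X_{\overline{K}})$ has no negative weights, and the specialization map
$H^d(Y_k) \rightarrow H^d(X_{\overline{K}})$ is an isomorphism in weight zero.
The upper bound $2d$ follows by Poincar\'e duality.
\end{proof}

For a compact open subgroup $U'$ of $G'(\AA^f)$, let $S_2(G',U',\QQ_l)$ be the
space of $\QQ_l$-valued functions on $G'(\QQ) \backslash G'(\AA^f)/U'$.  The
{\em old forms} in $S_2(G',U_0(p),\QQ_l)$ are the sums of pullbacks from level
$U$ under the two degeneracy maps.  Let $S_2(G',U_0(p),\QQ_l)^{\pnew}$ be the
quotient by the old forms.  Let $S_2(G',U_0(p),\QQ_l)_{\pnew}$ be their
orthogonal complement for the pairing $\sum_x f(x)f'(x)$, that is, the common
kernel of the transposes of the two pullbacks.

\begin{theorem}[Helm] \label{thm:main}
There are natural isomorphisms
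\begin{align*}
\gr_0 H^d(X_{\overline{K}},\QQ_l) & \cong S_2(G',U_0(p),\QQ_l)^{\pnew},\\
\gr_{2d} H^d(X_{\overline{K}},\QQ_l) & \cong S_2(G',U_0(p),\QQ_l)_{\pnew}(-d).
\end{align*}
They carry each prime-to-$p$ Hecke operator for $G$ to the corresponding
operator for $G'$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:Z} and Lemma~\ref{lemma:cosets}, we have
$H^0(Z_k) = S_2(G',U_0(p),\QQ_l)$.  By Proposition~\ref{prop:C}, the image of
$H^0(C_k)$ in this space is the image of $\delta_0^*$ for $d$ of the curves,
and the image of $\delta_1^*$ for the other $d$.
Proposition~\ref{prop:weightzero} now gives the first isomorphism.

As $U^p$ varies, $G(\AA^{f,p}) = G'(\AA^{f,p})$ acts on all our towers of
schemes by changing $\rho$ alone.  This action preserves each $Y_{i,n}$, and
commutes with specialization, with the reindexing of chains, and with the
bijections of Lemma~\ref{lemma:cosets}.  In the limit over $U^p$, the first
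isomorphism is therefore $G(\AA^{f,p})$-equivariant.  Taking $U^p$-invariants
shows that it commutes with Hecke operators.

Poincar\'e duality identifies $\gr_{2d}$ with $(\gr_0)^*(-d)$, and the pairing
on functions identifies the dual of the new quotient with the new subspace.
This gives the second isomorphism.  It is Hecke-equivariant because, for both
pairings, the adjoint of $[U^pgU^p]$ is $[U^pg^{-1}U^p]$.
\end{proof}

\begin{remark}
The map from the new quotient to $H^d(X_{\overline{K}})$ is an edge map
followed by specialization, so it is also defined with coefficients in $\ZZ_l$.
Its source is then the first cohomology of the bipartite graph with edge set
$X'_p(k)$ and endpoint maps $\delta_0$ and $\delta_1$, and so is torsion-free.
The integral map is therefore injective for every even $d$.  We make no claim
about the integral degeneration of the weight spectral sequence, which is
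discussed without proof in~\cite{He}, Remark 7.4, and is not part of the
theorem.
\end{remark}

\section{Appendix: The definite pairing}

The module $\CV'$ is part of the data of Theorem~\ref{thm:main}.  For
completeness we deduce its existence from the classical theory of quadratic and
Hermitian forms.

\begin{proposition}
There is a module $\CV'$ with invariants $r_i' = 2\epsilon_i$ that is isometric
to $\CV$ over $\AA^f$.
\end{proposition}
\begin{proof}
The self-adjoint elements $h$ of $\End_D(\CV)$ form a four-dimensional space
over $F^+$, on which the reduced norm is a nondegenerate quadratic form.  For
invertible $h$, let $\CV_h$ be $\CV$ with the pairing $\langle x,hy \rangle$.
At a real place, $\CV_h$ is definite exactly when $\Nrd h < 0$, and replacing
$h$ by $-h$ exchanges the two definite signatures.  At a finite place of $F^+$,
$\CV_h$ is isometric to $\CV$ whenever $\Nrd h$ is a local norm from $F$, and at
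almost all places the isometry can be chosen integral.  (At places split in $F$
there is no condition.  At the others $D$ is split, and this is~\cite{Ja},
sections 3 and 7.)

Since $d$ is even, there is a totally negative $c \in F^+$ that is a local norm
from $F$ at every finite place (\cite{OM}, 71:19).  The quadric $\Nrd h = c$ has
points at the real places.  It also has points at the finite places, where a
nondegenerate quaternary form represents every nonzero element.  By the
Hasse-Minkowski theorem and weak approximation for quadrics, it has an
$F^+$-point $h$ giving the prescribed signature at every real place.  Take
$\CV' = \CV_h$.
\end{proof}

\begin{thebibliography}{DKS}

\bibitem[Be]{Be}
V. Berkovich, \emph{An analog of Tate's conjecture over local and finitely
generated fields}, Internat. Math. Res. Notices (2000), no. 13, 665--680.

\bibitem[Ca]{Ca}
A. Caraiani, \emph{Local-global compatibility and the action of monodromy on
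nearby cycles}, Duke Math. J. \textbf{161} (2012), 2311--2413.

\bibitem[De]{De}
P. Deligne, \emph{La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43}
(1974), 273--307.

\bibitem[DKS]{DKS}
F. Diamond, P. Kassaei and S. Sasaki, \emph{A mod $p$ Jacquet-Langlands
relation and Serre filtration via the geometry of Hilbert modular varieties:
splicing and dicing}, arXiv:2001.00530.

\bibitem[GY]{GY}
U. G\"ortz and C.-F. Yu, \emph{Supersingular Kottwitz-Rapoport strata and
Deligne-Lusztig varieties}, J. Inst. Math. Jussieu \textbf{9} (2010), 357--390.

\bibitem[He]{He}
D. Helm, \emph{A geometric Jacquet-Langlands correspondence for $U(2)$ Shimura
varieties}, Israel J. Math. \textbf{187} (2012), 37--80.  Numbering follows
arXiv:math/0409458.

\bibitem[vHS]{vHS}
P. van Hoften and J. Sempliner, \emph{A geometric Jacquet-Langlands
correspondence for Shimura varieties}, arXiv:2609.08549.

\bibitem[Il]{Il}
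L. Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque
\textbf{223} (1994), 9--57.

\bibitem[Ja]{Ja}
R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math.
\textbf{84} (1962), 441--465.

\bibitem[dJ]{dJ}
A. J. de Jong, \emph{The moduli spaces of principally polarized abelian
varieties with $\Gamma_0(p)$-level structure}, J. Algebraic Geom. \textbf{2}
(1993), 667--688.

\bibitem[Ko]{Ko}
R. Kottwitz, \emph{Points on some Shimura varieties over finite fields},
J. Amer. Math. Soc. \textbf{5} (1992), 373--444.

\bibitem[LT]{LT}
Y. Liu and Y. Tian, \emph{Supersingular locus of Hilbert modular varieties,
arithmetic level raising and Selmer groups}, arXiv:1710.11492.

\bibitem[Me]{Me}
W. Messing, \emph{The crystals associated to Barsotti-Tate groups: with
applications to abelian schemes}, Lecture Notes in Math. 264, Springer, 1972.

\bibitem[MB]{MB}
L. Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur
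$\PP^1$}, Ast\'erisque \textbf{86} (1981), 109--140.

\bibitem[Od]{Od}
T. Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 63--135.

\bibitem[OM]{OM}
O. T. O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.

\bibitem[RZ1]{RZ1}
M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups},
Ann. of Math. Studies 141, Princeton University Press, 1996.

\bibitem[RZ2]{RZ2}
M. Rapoport and Th. Zink, \emph{\"Uber die lokale Zetafunktion von
Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in
ungleicher Charakteristik}, Invent. Math. \textbf{68} (1982), 21--101.

\bibitem[Ri]{Ri}
K. Ribet, \emph{On modular representations of $\gal(\overline{\QQ}/\QQ)$
arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem[Se]{Se}
J.-P. Serre, \emph{Two letters on quaternions and modular forms (mod $p$)},
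Israel J. Math. \textbf{95} (1996), 281--299.

\bibitem[TX]{TX}
Y. Tian and L. Xiao, \emph{On Goren-Oort stratification for quaternionic
Shimura varieties}, Compositio Math. \textbf{152} (2016), 2134--2220.

\bibitem[XZ]{XZ}
L. Xiao and X. Zhu, \emph{Cycles on Shimura varieties via geometric Satake},
arXiv:1707.05700.

\end{thebibliography}

\end{document}
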